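\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{parskip}

\title{Residual Intersections of $2\times n$ Determinantal Ideals as Sums of Links: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{mainthm}{Theorem \ref{main}}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be the ideal of maximal minors of a generic $2\times n$ matrix, with $n\geq 4$. Tarasova proved that, in characteristic zero, every $n$-residual intersection of $I$ is a sum of $n$ links of $I$. We give a short, direct proof that works over any field. Apart from textbook facts about $I$ and about linkage, it uses only the exactness of a Koszul complex at one spot.
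\end{abstract}

\section{Introduction}\label{Intro}

Let $I$ be an ideal of height $g$ in a Cohen-Macaulay local ring $R$. A \textit{link} of $I$ is a proper ideal $J=\mathfrak{a}:I$, where $\mathfrak{a}\subseteq I$ is generated by a regular sequence and $I=\mathfrak{a}:J$. Allowing more generators leads to a notion that goes back to Artin and Nagata \cite{AN}: if $\mathfrak{a}\subsetneq I$ is generated by $s$ elements and $J=\mathfrak{a}:I$ has height at least $s$, then $J$ is an \textit{$s$-residual intersection} of $I$.

For a perfect ideal $I$, the work of Peskine and Szpiro \cite{PS} lets one read off the generators of a link from a free resolution of $R/I$. Writing a residual intersection as a sum of links therefore determines its generators. Other descriptions of the generators are available for complete intersections \cite{HU}, perfect ideals of height two \cite{H}, and Gorenstein ideals of height three \cite{KU}. Bou\c{c}a and Hassanzadeh \cite{BoH} describe large classes of residual intersections, including those with $s\leq g+1$, by means of the Koszul cycles of $I$.

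Sums of links appear in the work of Kustin, Miller and Ulrich \cite{KMU}. Suppose that $R$ and $R/I$ are Gorenstein and that $I$ is generically a complete intersection. Their Corollary 2.18 (see also \cite[Section 3]{T1}) shows that a $(g+1)$-residual intersection of $I$ is the sum of the $g+1$ links obtained by omitting one generator of $\mathfrak{a}$ exactly when $\Ext^1_{R/I}(I/I^2,R/I)=0$. Tarasova \cite{T1} obtained further formulas of this kind for ideals of small deviation, and in \cite{T2} she proved the theorem below for fields of characteristic zero.

Fix a field $\mathbf{k}$ and an integer $n\geq 4$. Write $R$ for the localization of $\mathbf{k}[x_1,\dots,x_n,y_1,\dots,y_n]$ at the ideal of the variables, and $I$ for the $R$-ideal of $2\times 2$ minors of
$\begin{pmatrix} x_1&\dots&x_n\\ y_1&\dots&y_n\end{pmatrix}$.

\begin{mainthm}
Let $\mathfrak{a}:I$ be an $n$-residual intersection of $I$. Then $\mathfrak{a}$ has generators $a_1,\dots,a_n$ such that each $(a_1,\dots,\widehat{a_i},\dots,a_n):I$ is a link of $I$ and
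\[
\mathfrak{a}:I=\sum_{i=1}^n\,(a_1,\dots,\widehat{a_i},\dots,a_n):I.
\]
\end{mainthm}

The proof in \cite{T2} treats one particular $\mathfrak{a}$, using a Gr\"obner basis and binomial edge ideals. It then passes to the generic $\mathfrak{a}$, and from there to an arbitrary one, by a specialization theorem. That step needs the Ext computations of Raicu, Weyman and Witt \cite{RWW} and, for $n=4$, a separate argument based on \cite{ABW}. We work with the given $\mathfrak{a}$ throughout and use none of these tools. Our proof treats all $n\geq 4$ and all fields at once.

In Section \ref{Sec Links} we choose the generators and set $\mathfrak{b}=(a_1,\dots,a_{n-1})$. An element $c$ of $\mathfrak{a}:I$ then defines a map $I\to R/(\mathfrak{b}:I)$ that sends $a_n$ to $c$. In Section \ref{Sec Lifting} we show that any map $I\to R/(\mathfrak{b}:I)$ lifts to $R/\mathfrak{b}$ (Lemma \ref{lifting}). In Section \ref{Main Section} we show that any map $I\to R/\mathfrak{b}$ sends $a_n$ into the sum of the links (Lemma \ref{values}), and the theorem follows.

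The idea that the conormal module controls this problem is due to Kustin, Miller and Ulrich. The obstruction to our lifting lies in $\Ext^1_{R/I}(I/I^2,\omega)$, where $\omega$ is the canonical module of $R/I$. Thus Section \ref{Main Section} is an elementwise version of one direction of their criterion, with $\omega$ in place of $R/I$, and we claim no priority for the criterion itself. The obstruction module is isomorphic to $\Ext^n_R(R/I^2,R)$, so in characteristic zero its vanishing could also be extracted from \cite{RWW}. We use neither \cite{KMU} nor \cite{RWW}: the lifting is constructed by hand.

\section{Links}\label{Sec Links}

This section collects the standard facts that we need and fixes the generators of $\mathfrak{a}$. From now on $R$ and $I$ are as in Theorem \ref{main}. Let $\mathfrak{m}$ be the maximal ideal of $R$, and put $\Delta_{i,j}=x_iy_j-x_jy_i$, $B=R/I$ and $\omega=\Ext^{n-1}_R(B,R)$. The following facts hold over every field.

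\begin{enumerate}[label=(F\arabic*)]
\item\label{EN} The ideal $I$ is prime and perfect of height $n-1$. It is minimally generated by the $\binom{n}{2}$ minors $\Delta_{i,j}$ with $i<j$, and their relations are generated by
\[
x_i\Delta_{j,k}-x_j\Delta_{i,k}+x_k\Delta_{i,j}=0,\qquad
y_i\Delta_{j,k}-y_j\Delta_{i,k}+y_k\Delta_{i,j}=0
\]
for $i<j<k$. See \cite[Chapter 2]{BV} and the Eagon-Northcott complex in \cite[Appendix A2.6]{E}.
\item\label{Segre} The minors generate the kernel of the Segre map $\mathbf{k}[x,y]\to\mathbf{k}[\sigma,\tau,u_1,\dots,u_n]$ given by $x_i\mapsto\sigma u_i$ and $y_i\mapsto\tau u_i$ \cite[Chapter 7]{BV}.
\item\label{canonical} The canonical module $\omega$ is isomorphic to $(x_1,y_1)^{n-2}B$ \cite[Theorem 7.3.6]{BH}.
\item\label{PS} If $\mathfrak{b}\subsetneq I$ is generated by a regular sequence of length $n-1$, then $\mathfrak{b}:I$ is a link of $I$ \cite{PS}. Moreover, $\Ext^j_{R/\mathfrak{b}}(B,R/\mathfrak{b})\cong\Ext^{n-1+j}_R(B,R)$ for all $j\geq0$ \cite[Lemma 3.1.16]{BH}. Taking $j=0$ and $j=1$ gives $(\mathfrak{b}:I)/\mathfrak{b}\cong\omega$ and $\Ext^1_{R/\mathfrak{b}}(B,R/\mathfrak{b})=0$.
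\end{enumerate}

Fix an $n$-residual intersection $J=\mathfrak{a}:I$. No prime of height less than $n$ contains $J$, so
\begin{equation}\label{local}
\mathfrak{a}_{\mathfrak{p}}=I_{\mathfrak{p}}\quad\text{for every prime $\mathfrak{p}$ with }\height(\mathfrak{p})\leq n-1.
\end{equation}
The next lemma is the usual general position argument; compare \cite[Corollary 1.6]{U}.

\begin{lem}\label{generators}
There are generators $a_1,\dots,a_n$ of $\mathfrak{a}$ such that any $n-1$ of them form a regular sequence and $a_1,\dots,a_{n-1}$ generate $IR_I$.
\end{lem}

\begin{proof}
By (\ref{local}), $\height(\mathfrak{a})=n-1$ and $\mathfrak{a}R_I=IR_I$. If $\mathfrak{a}$ were generated by $n-1$ elements, it would be unmixed, and (\ref{local}) would force $\mathfrak{a}=I$. So $\mathfrak{a}$ is minimally generated by $n$ elements.

For $j=1,\dots,n$ in turn, choose $a_j\in\mathfrak{a}$ outside the following ideals:
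\begin{enumerate}[label=$($\alph*$)$]
\item $(a_1,\dots,a_{j-1})+\mathfrak{m}\mathfrak{a}$;
\item the minimal primes of all ideals generated by at most $n-2$ of $a_1,\dots,a_{j-1}$;
\item $\big((a_1,\dots,a_{j-1})+I^2\big)R_I\cap R$, when $j\leq n-1$.
\end{enumerate}
None of these contains $\mathfrak{a}$. For (a) and (c) this is Nakayama's lemma, since $\mathfrak{a}$ needs $n$ generators and $\mathfrak{a}R_I=IR_I$ needs $n-1$. The primes in (b) have height at most $n-2$. At most two of the listed ideals are not prime, so $a_j$ exists by prime avoidance \cite[Lemma 3.3]{E}.

By (a), the $a_j$ generate $\mathfrak{a}$. By (b), any $n-1$ of them generate an ideal of height $n-1$, and hence form a regular sequence. By (c), $a_1,\dots,a_{n-1}$ give a basis of $IR_I/I^2R_I$.
\end{proof}

\begin{notation}\label{notation}
Fix generators as in Lemma \ref{generators}. Let $\mathfrak{a}_i=(a_1,\dots,\widehat{a_i},\dots,a_n)$, $J_i=\mathfrak{a}_i:I$ and $L=\sum_{i=1}^nJ_i$. We abbreviate $\mathfrak{a}_n$ to $\mathfrak{b}$. Observe that $\mathfrak{a}\subseteq L\subseteq J$.
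\end{notation}

\begin{lem}\label{links}
With Notation \ref{notation}, the following hold.
\begin{enumerate}[label=$($\alph*$)$]
\item Each $J_i$ is a link of $I$, and $J_i=\mathfrak{a}_i:a_i$.
\item $I\cap J_n=\mathfrak{b}$, and $J_nB\cong\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
An ideal is contained in $\mathfrak{a}_i$ as soon as this holds locally at the associated primes of $\mathfrak{a}_i$, and these primes all have height $n-1$.

(a) The ideal $J_i$ is a link by \ref{PS}. If $ra_i\in\mathfrak{a}_i$, then $r\mathfrak{a}\subseteq\mathfrak{a}_i$, so $rI\subseteq\mathfrak{a}_i$ by (\ref{local}). Thus $\mathfrak{a}_i:a_i\subseteq J_i$, and the other inclusion is clear.

(b) Let $\mathfrak{p}$ be an associated prime of $\mathfrak{b}$. If $\mathfrak{p}=I$, then $I_{\mathfrak{p}}=\mathfrak{b}_{\mathfrak{p}}$ by Lemma \ref{generators}. Otherwise $I\not\subseteq\mathfrak{p}$, and $(J_n)_{\mathfrak{p}}=\mathfrak{b}_{\mathfrak{p}}$. Hence $I\cap J_n=\mathfrak{b}$. It follows that $J_nB\cong J_n/\mathfrak{b}$, which is isomorphic to $\omega$ by \ref{PS}.
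\end{proof}

\section{Lifting Maps}\label{Sec Lifting}

Here we prove the lifting property on which the theorem rests. Under the Segre map, the two families of relations in \ref{EN} become multiples of a single Koszul differential, so we begin by setting up the ring in which this happens.

\begin{notation}\label{ring P}
Grade $\mathbf{k}[\sigma,\tau,u_1,\dots,u_n]$ by $\deg\sigma=\deg\tau=1$ and $\deg u_i=-1$. Let $P$ be the ring obtained from it by inverting the degree zero elements with nonzero constant term.
\end{notation}

The ring $P$ is a $\mathbb{Z}$-graded domain in which $\sigma,\tau$ and $u_1,\dots,u_n$ are both regular sequences. By \ref{Segre}, the Segre map identifies $B$ with $P_0$. The $B$-module $P_{n-2}$ is generated by the monomials of degree $n-2$ in $\sigma$ and $\tau$, so $u_1^{n-2}P_{n-2}=(x_1,y_1)^{n-2}B$. By \ref{canonical} and Lemma \ref{links}(b), this ideal of $B$ is isomorphic to $J_nB$. Isomorphic ideals of a domain differ by a factor from its fraction field. Therefore
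\begin{equation}\label{h}
J_nB=hP_{n-2}
\end{equation}
for some nonzero $h$ in the fraction field of $P$.

\begin{lem}\label{lifting}
Every $R$-linear map $\varphi:I\to R/J_n$ lifts to an $R$-linear map $\theta:I\to R/\mathfrak{b}$.
\end{lem}

\begin{proof}
We compute in exterior algebras on a basis $e_1,\dots,e_n$. Put $x=\sum x_ie_i$, $y=\sum y_ie_i$ and $u=\sum u_ie_i$. Given $v=\sum_{i<j}v_{i,j}\,e_i\wedge e_j\in\bigwedge^2R^n$ and an $R$-ideal $C$, fact \ref{EN} says that
\begin{equation}\label{criterion}
\begin{gathered}
\Delta_{i,j}\mapsto v_{i,j}+C\ \text{ defines an $R$-linear map }I\to R/C\\
\text{if and only if $x\wedge v$ and $y\wedge v$ have coefficients in $C$.}
\end{gathered}
\end{equation}
Choose $v$ so that $\varphi(\Delta_{i,j})=v_{i,j}+J_n$. Then $x\wedge v$ and $y\wedge v$ have coefficients in $J_n$.

Let a bar denote reduction modulo $I$, so that $\overline{x}=\sigma u$ and $\overline{y}=\tau u$. Working over the fraction field of $P$, set
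\[
\gamma=h^{-1}\,u\wedge\overline{v}.
\]
By (\ref{h}), both $\sigma\gamma$ and $\tau\gamma$ have coefficients in $P_{n-2}$. Since $\tau(\sigma\gamma)=\sigma(\tau\gamma)$ and $\sigma,\tau$ is a regular sequence, the coefficients of $\sigma\gamma$ are divisible by $\sigma$ in $P$. Hence $\gamma$ has coefficients in $P_{n-3}$. Also $u\wedge\gamma=0$.

Because $u_1,\dots,u_n$ is a regular sequence and $n\geq4$, the Koszul complex
\[
\textstyle\bigwedge^2P^n\xrightarrow{\;u\wedge\;}\bigwedge^3P^n\xrightarrow{\;u\wedge\;}\bigwedge^4P^n
\]
is exact in the middle. So $\gamma=u\wedge\delta$ for some $\delta\in\bigwedge^2P^n$. After passing to a homogeneous component, we may assume that $\delta$ has coefficients in $P_{n-2}$. By (\ref{h}), $h\delta=\overline{w}$ for some $w\in\bigwedge^2R^n$ with coefficients in $J_n$.

Now $u\wedge(\overline{v}-\overline{w})=h\gamma-h\gamma=0$. Multiplying by $\sigma$ and by $\tau$ shows that $x\wedge(v-w)$ and $y\wedge(v-w)$ have coefficients in $I$. These coefficients also lie in $J_n$, and so they lie in $I\cap J_n=\mathfrak{b}$. By (\ref{criterion}), $v-w$ defines a map $\theta:I\to R/\mathfrak{b}$. It lifts $\varphi$ because $w$ has coefficients in $J_n$.
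\end{proof}

\section{Main Result}\label{Main Section}

It remains to connect maps $I\to R/\mathfrak{b}$ with the sum of links $L$.

\begin{lem}\label{values}
If $\theta:I\to R/\mathfrak{b}$ is $R$-linear, then $\theta(a_n)\in L/\mathfrak{b}$.
\end{lem}

\begin{proof}
Fix $i<n$ and write $\theta(a_i)=c_i+\mathfrak{b}$. For $f\in I$ we have $f\theta(a_i)=a_i\theta(f)=0$, so we can write
\begin{equation}\label{coordinates}
c_if=r_1a_1+\dots+r_{n-1}a_{n-1}.
\end{equation}
As $a_1,\dots,a_{n-1}$ is a regular sequence, the $r_j$ are unique modulo $\mathfrak{b}$. Thus $\theta_i(f)=r_i+\mathfrak{b}$ defines an $R$-linear map $\theta_i:I\to R/\mathfrak{b}$. It satisfies $\theta_i(a_i)=\theta(a_i)$, and $\theta_i(a_j)=0$ for $j\neq i,n$. For $f=a_n$, equation (\ref{coordinates}) gives $r_i\in\mathfrak{a}_i:a_i$. By Lemma \ref{links}(a), it follows that $\theta_i(a_n)\in L/\mathfrak{b}$.

The map $\theta-\sum_{i<n}\theta_i$ vanishes on $\mathfrak{b}$, so it induces a map $I/\mathfrak{b}\to R/\mathfrak{b}$. Since $\Ext^1_{R/\mathfrak{b}}(B,R/\mathfrak{b})=0$ by \ref{PS}, this map extends to $R/\mathfrak{b}$, and so it is multiplication by some $r\in R$. Therefore
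\[
\theta(a_n)=(ra_n+\mathfrak{b})+\sum_{i<n}\theta_i(a_n)\in L/\mathfrak{b}.\qedhere
\]
\end{proof}

We can now put the two lemmas together.

\begin{thm}\label{main}
Let $\mathfrak{a}:I$ be an $n$-residual intersection of $I$. Then $\mathfrak{a}$ has generators $a_1,\dots,a_n$ such that each $(a_1,\dots,\widehat{a_i},\dots,a_n):I$ is a link of $I$ and
\[
\mathfrak{a}:I=\sum_{i=1}^n\,(a_1,\dots,\widehat{a_i},\dots,a_n):I.
\]
\end{thm}

\begin{proof}
Use Notation \ref{notation}. Each $J_i$ is a link by Lemma \ref{links}(a), and $L\subseteq J$. For the reverse inclusion, let $c\in J$. For each $f\in I$ there is an $r\in R$ with $cf\equiv ra_n \pmod{\mathfrak{b}}$, and $r$ is unique modulo $\mathfrak{b}:a_n=J_n$. So $f\mapsto r+J_n$ is an $R$-linear map $\varphi:I\to R/J_n$ with $\varphi(a_n)=c+J_n$. By Lemma \ref{lifting}, $\varphi$ lifts to a map $\theta:I\to R/\mathfrak{b}$, and by Lemma \ref{values}, $\theta(a_n)\in L/\mathfrak{b}$. Hence $c\in L+J_n=L$.
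\end{proof}

Finally, the formula does not depend on our particular choice of generators.

\begin{cor}
Every $n$-residual intersection $\mathfrak{a}:I$ equals the Fitting ideal $\Fitt_{n-1}(\mathfrak{a})$. The conclusion of Theorem \ref{main} holds for all generators $a_1,\dots,a_n$ of $\mathfrak{a}$ such that any $n-1$ of them form a regular sequence.
\end{cor}

\begin{proof}
The proof of Lemma \ref{links}(a) applies to any such generators. It shows that the $J_i$ are links and that $\sum_iJ_i=\sum_i\mathfrak{a}_i:a_i$. The latter ideal is generated by the entries of the relations on $a_1,\dots,a_n$, so it equals $\Fitt_{n-1}(\mathfrak{a})$ and is independent of the generators. By Theorem \ref{main}, it equals $\mathfrak{a}:I$.
\end{proof}

\end{document}
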